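# The exact worst-case resolution of Tutte and Floater drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Battista and Frati proved that a Floater drawing of an $n$-vertex maximal plane graph has resolution at least $\frac r2(\lambda/3)^n$. Here $\lambda$ is the smallest coefficient and $r$ is the resolution of the outer triangle. We show that the worst case is exactly $r/U_{n-3}(1/(2\lambda))$, where $U_k$ is the Chebyshev polynomial of the second kind. We also find the exact worst case for Tutte drawings, which is $\Theta(r(2+\sqrt3)^{-n})$. We extend both results to all 3-connected plane graphs and all convex outer polygons, with bounds that are tight up to absolute constants. Finally, we determine the worst-case resolution of Floater–Gotsman morphs up to a constant factor in the exponent, for input resolution at most $n^{-1-c}$.

## 1. Introduction

Let $G=(V,E)$ be a simple 3-connected plane graph with $n$ vertices, $N$ of which are internal. Draw its outer cycle as a convex polygon $P$. Throughout, *convex* means strictly convex.

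For every internal vertex $v$ and neighbor $u$, choose a coefficient $\lambda_{vu}>0$, with $\sum_u\lambda_{vu}=1$. By the theorems of Tutte [13] and Floater [7], the equations
$$v=\sum_{u\sim v}\lambda_{vu}\,u\qquad(v\text{ internal})$$
have a unique solution, and it is a planar straight-line drawing with convex faces. This is the *F-drawing* $(\Lambda,P)$, where $\Lambda=(\lambda_{vu})$. It is the *T-drawing* if $\lambda_{vu}=1/\deg v$. An *FG-morph* [8] between $\Gamma_0=(\Lambda_0,P)$ and $\Gamma_1=(\Lambda_1,P)$ is the family $\Gamma_t=((1-t)\Lambda_0+t\Lambda_1,P)$, $0\le t\le1$.

Two objects (vertices or edges) of a drawing or polygon $\Gamma$ are *separated* if they are disjoint. Let $\delta(\Gamma)$ be the smallest distance between separated objects. The *resolution* $\operatorname{res}(\Gamma)$ is $\delta(\Gamma)$ divided by the largest such distance, which is the diameter.

We write $D$, $W$ and $r$ for the diameter, width and resolution of $P$. Always $W/D\ge r$, with equality for triangles (Lemma 4).

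### Previous results

The best general bounds we know of are those of Di Battista and Frati [5]. They concern maximal plane graphs.

* Every F-drawing with smallest coefficient $\lambda$ has resolution at least $\frac r2(\lambda/3)^n$. Some have resolution at most $r\big(\lambda/(1-\lambda)\big)^{n-4}$.
* For T-drawings, this places the worst case between $r\,2^{-O(n\log n)}$ and $r\,2^{-\Omega(n)}$. The exponential examples are due to Eades and Garvan [6].
* Between two drawings of resolution at least $r_0$, *some* FG-morph has resolution at least $(r_0/n)^{O(n)}$ throughout. For certain drawings of resolution $\Omega(n^{-2})$, every FG-morph reaches resolution $2^{-\Omega(n)}$.

For T-drawings with a suitably chosen outer polygon, the integrality method of Richter-Gebert [12] and Ribó Mor, Rote and Schulz [11] gives resolution $2^{-O(n)}$. For an isosceles right outer triangle, combining it with the spanning tree bound of Buchin and Schulz [1] gives $\Omega(27.94^{-n})$.

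The paper [5] ends with three open problems:

1. Extend the lower bounds to 3-connected graphs.
2. Find the base of the exponential for F-drawings, and close the gap for T-drawings.
3. Close the gap for FG-morphs, and decide whether the input resolution belongs in the base of the exponential.

### New results

Define two sequences by
$$\rho_{-1}=0,\quad\rho_0=1,\quad\rho_{k+1}=\rho_k/\lambda-\rho_{k-1},$$
$$\tau_{-1}=\tau_0=1,\quad\tau_{k+1}=4\tau_k-\tau_{k-1}.$$
Thus $\rho_k=U_k(1/(2\lambda))$, and $\tau_0,\tau_1,\ldots=1,3,11,41,\ldots$ grows as $\Theta((2+\sqrt3)^k)$.

**Theorem 1 (F-drawings).** Let $\Gamma$ be an F-drawing of a 3-connected plane graph in which all coefficients are at least $\lambda>0$.

(a) If $P$ is a triangle, then
$$\operatorname{res}(\Gamma)\ge r/\rho_{n-3}.$$
For every $n\ge4$, every triangle $P$ and every $\lambda\le1/4$, equality is attained by a maximal plane graph with smallest coefficient $\lambda$.

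(b) For every convex polygon $P$,
$$\operatorname{res}(\Gamma)\ge\frac{rW}{2D\rho_N}\ge\frac{r^2}{2\rho_N}.$$
For every $N\ge1$ and $\lambda\le 1/4$, there are examples with $r$ arbitrarily small and $\operatorname{res}(\Gamma)<9r^2/\rho_N$.

The condition $\lambda\le1/4$ is automatic for maximal plane graphs with $n\ge5$. Solving the recurrence gives $\rho_k=\beta^{-k}(1+\beta^2+\dots+\beta^{2k})$. So the base asked for in Problem 2 is
$$\beta=\frac{1-\sqrt{1-4\lambda^2}}{2\lambda}=\lambda+\lambda^3+2\lambda^5+\cdots.$$
Since $\rho_k\le\lambda^{-k}$, part (a) improves the main theorem of [5] by a factor of more than $3^n$.

**Theorem 2 (T-drawings).** Let $\Gamma$ be a T-drawing of a 3-connected plane graph.

(a) If $P$ is a triangle, then
$$\operatorname{res}(\Gamma)\ge r/\tau_{n-3}.$$
For every $n\ge4$ and every triangle $P$, equality is attained by a maximal plane graph.

(b) For every convex polygon $P$,
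$$\operatorname{res}(\Gamma)\ge\frac{rW}{2D\tau_{n-3}}\ge\frac{r^2}{2\tau_{n-3}}.$$
For every $n\ge5$, there are examples with $r$ arbitrarily small and $\operatorname{res}(\Gamma)<27r^2/\tau_{n-3}$.

**Theorem 3 (FG-morphs).**

(a) Let $\Gamma_0,\Gamma_1$ be convex drawings of a 3-connected plane graph, with the same outer polygon and with resolution at least $r_0$. Then *every* FG-morph between them satisfies
$$\operatorname{res}(\Gamma_t)\ge\tfrac14\,r_0^4\,(r_0/8)^{2N}\quad\text{for all }t.$$
If all internal faces are triangles, then $\operatorname{res}(\Gamma_t)\ge r_0^2(r_0/8)^N$.

(b) Let $n=4k+3$ with $k\ge1$, and let $0<r_0\le1/(150n)$. Some $n$-vertex maximal plane graph has two drawings, with the same outer triangle and with resolution at least $r_0$, such that *every* FG-morph between them satisfies
$$\operatorname{res}(\Gamma_{1/2})\le(150\,n\,r_0)^{(n-3)/4}.$$

For $r_0\le n^{-1-c}$ with $c>0$ fixed, the worst case for morphs is therefore $r_0^{\Theta(n)}$. In particular, it is $2^{-\Theta(n\log n)}$ for $r_0=n^{-2}$. We do not determine the constant in this exponent.

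Together the three theorems answer Problems 1–3. Sections 3 and 4 prove the lower bounds in Theorems 1 and 2, Section 5 gives the matching examples, and Section 6 treats morphs.

## 2. Preliminaries

A *facial triple* is a set of three vertices of one internal face. We use the following standard properties of 3-connected plane graphs. Facial cycles are induced and non-separating [13], and two faces share at most two vertices. Together with Menger's theorem, these give:

* **(G1)** The internal vertices induce a nonempty connected graph, and every outer vertex has an internal neighbor.
* **(G2)** Every facial triple contains an internal vertex.
* **(G3)** Every facial triple is joined to the outer cycle by three vertex-disjoint paths, each meeting that cycle only in its last vertex. A path may consist of a single vertex.

For a set $T$ of three points, let $A(T)$ be twice the area of the triangle they span. The width of this triangle is its smallest altitude, which is $A(T)$ divided by its longest side.

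**Lemma 4.** Let $\Gamma$ be a convex drawing. Let $F$ be a convex polygon with width $W_F$, diameter $D_F$, and smallest distance $d_F$ between two vertices.

(a) $\delta(\Gamma)$ is the minimum of $\delta$ over the internal faces of $\Gamma$.

(b) $\delta(F)\le W_F$, with equality for triangles.

(c) $\delta(F)\ge d_FW_F/D_F$.

*Proof.* The distance between two disjoint segments is attained at an endpoint of one of them, and all degrees are at least 2. So $\delta$ is always attained by a vertex $v$ and a non-incident edge $e=uw$. Let $p$ be the point of $e$ nearest to $v$.

(a) By minimality, the open segment $vp$ meets no object separated from $v$. Hence it lies in an internal face or on an edge incident to $v$. In both cases $v$ and $p$ lie on the boundary of one internal face. Either $p$ is a vertex of that face, or $e$ is one of its sides. So that face has two separated objects at distance $|vp|$.

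(b) The support function of the convex body $F-F$ is the directional width of $F$. Hence $F-F$ contains the disk of radius $W_F$ centered at the origin. If $\nu$ is a unit vector in a direction of minimum width, then $W_F\nu=q-q'$ for some $q,q'\in F$.

The points $q,q'$ must lie on the two opposite supporting lines normal to $\nu$. These lines meet $F$ in two separated objects, so $\delta(F)\le W_F$. In a triangle, the distance from a vertex to the opposite side is at least the corresponding altitude, which gives equality.

(c) If $p$ is an endpoint of $e$, then $|vp|\ge d_F$, and we are done. Otherwise the angles $\angle wuv$ and $\angle uwv$ are acute. Let $s$ be a vertex farthest from the line $uw$. Its distance from that line is at least $W_F$. By convexity, after possibly exchanging $u$ and $w$, the vertex $s$ lies in the closed angle $\angle wuv$. Therefore
$$W_F/D_F\le\sin\angle wus\le\sin\angle wuv=|vp|/|uv|\le|vp|/d_F.\qquad\square$$

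By (a), with $T$ ranging over all facial triples,
$$\delta(\Gamma)\ \ge\ \min_T\operatorname{width}(T)\ \ge\ \min_T A(T)/D.\tag{1}$$

## 3. Lower bounds for F-drawings

### 3.1 Areas as sums over forests

A *choice function* $\varphi$ assigns to each internal vertex one of its neighbors. Its weight is $\operatorname{wt}(\varphi)=\prod_v\lambda_{v\varphi(v)}$. The weights of all choice functions sum to 1.

Call $\varphi$ a *forest* if the arcs $v\to\varphi(v)$ contain no directed cycle. In a forest, following the arcs from $v$ leads to an outer vertex $v^\varphi$. For an outer vertex, put $v^\varphi=v$. Let $Z\in(0,1]$ be the total weight of all forests.

A function $X$ on $V$ is *harmonic* if $X(v)=\sum_u\lambda_{vu}X(u)$ at every internal vertex $v$. The next lemma is a form of the all-minors matrix-tree theorem [2]. We include a proof.

**Lemma 5.** Let $\Lambda_{\rm int}$ be the restriction of $\Lambda$ to the internal vertices. Then $Z=\det(I-\Lambda_{\rm int})$. Moreover, for every harmonic $X:V\to\mathbb R^3$ and all $u,v,w\in V$,
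$$Z\det\big(X(u),X(v),X(w)\big)=\sum_{\varphi\text{ forest}}\operatorname{wt}(\varphi)\det\big(X(u^\varphi),X(v^\varphi),X(w^\varphi)\big).$$

*Proof.* Let $e_i$, $i\in V$, be the standard row vectors. Define three matrices:

* $K$ is $n\times n$. Its row $i$ is $\sum_j\lambda_{ij}(e_i-e_j)$ for internal $i$, and $e_i$ for outer $i$.
* $C$ is $n\times3$. Its row $i$ is $0$ for internal $i$, and $X(i)$ for outer $i$.
* $L$ is $3\times n$, with rows $e_u,e_v,e_w$.

Then $\det K=\det(I-\Lambda_{\rm int})$ and $KX=C$. Put
$$M=\begin{pmatrix}K&C\\-L&0\end{pmatrix}.$$
Expanding multilinearly in the internal rows gives
$$\det K=\sum_\varphi\operatorname{wt}(\varphi)\det K_\varphi,\qquad \det M=\sum_\varphi\operatorname{wt}(\varphi)\det M_\varphi,$$
where the subscript means that each internal row $i$ of $K$ is replaced by $e_i-e_{\varphi(i)}$.

If $\varphi$ has a directed cycle, the rows of that cycle sum to zero in both $K_\varphi$ and $M_\varphi$. If $\varphi$ is a forest, then $K_\varphi$ is unitriangular once the vertices are ordered by depth, and row $i$ of $K_\varphi^{-1}C$ is $X(i^\varphi)$. Hence $\det K=Z$. The Schur complement formulas $\det M=\det K\cdot\det(LK^{-1}C)$ and $\det M_\varphi=\det(LK_\varphi^{-1}C)$ give the second claim. $\square$

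Fix a facial triple $T=\{u,v,w\}$, listed counterclockwise along its face. For a set $B$ of three outer vertices, let $Z_B$ be the total weight of the forests with $\{u^\varphi,v^\varphi,w^\varphi\}=B$.

In such a forest, the paths from $u,v,w$ to their roots are disjoint. Join $u,v,w$ to a point inside their face. This gives three arcs from that point to the outer cycle that are otherwise disjoint. Hence $u^\varphi,v^\varphi,w^\varphi$ occur counterclockwise on the outer cycle. This is the usual sign argument for planar networks; see [3, 9].

Forests in which two of the three roots coincide contribute zero in Lemma 5. Taking $X=(1,x,y)$, where $x,y$ are the coordinates of the drawing, we obtain a formula without cancellation:
$$Z\cdot A(T)=\sum_B Z_B\,A(B).\tag{2}$$

Call $B$ *good* if $Z_B>0$. In that case $Z_B\ge\lambda^N$. A good set exists, because the paths in (G3) extend to a forest.

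### 3.2 The path maximizes $Z$

The next lemma is a weighted version of the extremal property of paths for characteristic polynomials of trees, due to Lovász and Pelikán [10].

**Lemma 6.** $Z\le\lambda^N\rho_N$.

*Proof.* All degrees are at least 3, so $\lambda\le1/3$. By induction $(\rho_k)$ is increasing, and
$$\rho_{k+1}\ge(1/\lambda-1)\rho_k\ge\rho_k/(2\lambda).\tag{3}$$

For a set $S$ of internal vertices, let $\Lambda_S$ be the corresponding principal submatrix. Put $z(S)=\det(I-\Lambda_S)$ and $z(\emptyset)=1$. The random walk with transition probabilities $\lambda_{ij}$ almost surely reaches the outer cycle, so $\Lambda_S$ has spectral radius less than 1. Thus $z(S)>0$, and $(I-\Lambda_S)^{-1}=\sum_{j\ge0}\Lambda_S^j\ge I$ entrywise.

We claim that if $G[S]$ is connected, $|S|=k$ and $s\in S$, then
$$\frac{z(S)}{z(S-s)}\le\frac{\lambda\rho_k}{\rho_{k-1}}=1-\frac{\lambda\rho_{k-2}}{\rho_{k-1}}.\tag{4}$$
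For $k=1$ both sides equal 1. For $k\ge2$, the Schur complement formula gives $z(S)/z(S-s)=1-\pi$, where
$$\pi=\sum_{i,j\in S-s}\lambda_{si}\,\big[(I-\Lambda_{S-s})^{-1}\big]_{ij}\,\lambda_{js}.$$

If $s$ has at least two neighbors in $S$, then $\pi\ge2\lambda^2\ge\lambda\rho_{k-2}/\rho_{k-1}$ by (3).

If $s$ has exactly one neighbor $i$ in $S$, then $G[S-s]$ is connected. Cramer's rule and induction give
$$\pi\ge\lambda^2\,\frac{z(S-s-i)}{z(S-s)}\ge\frac{\lambda\rho_{k-2}}{\rho_{k-1}}.$$

This proves (4). By (G1), the internal vertices can be ordered so that every initial segment induces a connected graph. Multiplying (4) along this order proves the lemma. $\square$

Combining Lemma 6 with (2) gives
$$A(T)\ge\frac1{\rho_N}\sum_{B\text{ good}}A(B).\tag{5}$$

If $P$ is a triangle, then $N=n-3$ and the sum equals $DW=rD^2$. Now (1) gives the lower bound in Theorem 1(a).

### 3.3 General outer polygons

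The lower bound in Theorem 1(b) follows from (1), (5) and the next lemma.

**Lemma 7.** $\sum_{B\text{ good}}A(B)\ge rDW/2$.

*Proof.* For an outer vertex $a$, let $H_a(i)$ be the probability that the random walk from $i$ first meets the outer cycle at $a$. The function $H_a$ is harmonic. Put
$$\eta_a=(H_a(u),H_a(v),H_a(w)).$$
By (G1) and (G2), $\eta_a\ne0$.

Lemma 5 with $X=(H_a,H_b,H_c)$, together with the sign argument above, gives $Z\,|\det(\eta_a,\eta_b,\eta_c)|=Z_{\{a,b,c\}}$. So $\{a,b,c\}$ is good exactly when $\eta_a,\eta_b,\eta_c$ are linearly independent. Since a good set exists, the vectors $\eta_a$ span $\mathbb R^3$.

Choose outer vertices $a,b$ with $|ab|=D$, and an outer vertex $c$ farthest from the line $ab$. The distance from $c$ to that line is at least $W/2$, and it equals the width of the triangle $abc$.

We claim that there are distinct outer vertices $s,t$ such that $\{s,t,p\}$ is good for every $p\in\{a,b,c\}\setminus\{s,t\}$. Consider the rank of $\eta_a,\eta_b,\eta_c$.

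* If the rank is 3, take $s=a$ and $t=b$.
* If it is 2, one of the three vectors is parallel to neither of the others. Let it be $\eta_s$, and choose $\eta_t$ outside the plane spanned by the three vectors.
* If it is 1, choose $\eta_s,\eta_t$ so that they complete $\eta_a$ to a basis.

Twice the signed area of $(s,t,p)$ is an affine function of $p$ whose gradient has length $|st|\ge rD$. Its maximum and minimum on $\{a,b,c\}$ therefore differ by at least $rD\cdot W/2$. The sum of its absolute values at $a,b,c$ is at least this difference. The nonzero terms of that sum are the numbers $A(B)$ for distinct good sets $B$. $\square$

## 4. Lower bounds for T-drawings

Let $\Gamma$ be a T-drawing. Fix a facial triple $T$ and a linear functional $h$ of norm 1, and put $\sigma=\max_Th-\min_Th>0$. We prove that
$$W\le\tau_{n-3}\,\sigma\ \text{ if $P$ is a triangle},\qquad W\le(1+1/r)\,\tau_{n-3}\,\sigma\ \text{ in general}.\tag{6}$$
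Since $h$ is arbitrary and $1+1/r\le2/r$, the lower bounds in Theorem 2 then follow from (1).

We grow a strip around $T$. This idea, and the planarity obstruction used in Lemma 8, are adapted from [5]. The new ingredient is to track the total electrical flow through the strip and to charge its growth to edges.

### 4.1 Growing the strip

We maintain a vertex set $S\supseteq T$ and a closed interval $J\supseteq h(S)$. Initially $S=T$ and $J=[\min_Th,\max_Th]$. Let $V^+$ and $V^-$ be the sets of vertices whose $h$-values lie above and below $J$, respectively.

While $S\ne V$, perform the first applicable step in this list.

1. **Free step.** If some $y\notin S$ has $h(y)\in J$, add $y$ to $S$.
2. **Forced step.** If some internal vertex $j\in S$ has neighbors in exactly one of $V^+$ and $V^-$, add one such neighbor $y$ to $S$. Extend $J$ minimally so that it contains $h(y)$.
3. **Jump.** Extend $J$ so that $V^+$ or $V^-$ becomes empty, multiplying its length $|J|$ by at most $1+1/r$.

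**Lemma 8.** If neither of the first two steps applies, then a jump is possible. At most one jump occurs, and none occurs if $P$ is a triangle.

*Proof.* Suppose that $S\ne V$ and neither of the first two steps applies. Then $V\setminus S=V^+\cup V^-$.

*Both $V^+$ and $V^-$ are nonempty.* Suppose, say, that $V^-=\emptyset$. Then $V^+$ contains an outer vertex maximizing $h$. By (G1) and (G2), there is a path from a vertex of $T$ to this outer vertex in which all vertices but the last are internal. The vertex just before the path first leaves $S$ allows a forced step, a contradiction.

*Both sets induce connected graphs.* Every component of $G[V^+]$ contains an outer vertex. Otherwise, by harmonicity, the vertices maximizing $h$ on that component would form a set closed under adjacency in $G$, which is impossible. By convexity, the outer vertices in $V^+$ are consecutive on the outer cycle. Hence $G[V^+]$ is connected, and the same argument applies to $G[V^-]$.

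*Some outer edge has both ends in $S$.* Suppose not, and let $s\in S$ be an outer vertex. Its two neighbors on the outer cycle lie outside $S$. If both were in $V^+$, then $s$ would minimize $h$ on $P$, contradicting $V^-\ne\emptyset$. Likewise they are not both in $V^-$. So $s$ is adjacent to both $V^+$ and $V^-$. Since no forced step applies, the same holds for every internal vertex of $S$ that has a neighbor outside $S$.

Follow each of the three paths in (G3) until it ends or is about to leave $S$. This gives three disjoint paths in $S$, each adjacent to both $V^+$ and $V^-$. Add a new vertex inside the face of $T$ and join it to the three vertices of $T$. The graph remains planar. But the new vertex, $V^+$ and $V^-$ form a $K_{3,3}$ minor with the three paths, a contradiction.

Thus there are at least four outer vertices: two in $S$ and one in each of $V^+$ and $V^-$. In particular, $P$ is not a triangle.

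Let $ss'$ be an outer edge with both ends in $S$. Let $e$ be its unit direction and $\nu$ its inner unit normal. Then $|h(e)|\le|J|/(rD)$. Every point of $P$ has the form $s+\alpha e+\alpha'\nu$ with $|\alpha|\le D$ and $\alpha'\ge0$.

If $h(\nu)\ge0$, then $h\ge h(s)-|J|/r$ on $P$, so extending $J$ downward by $|J|/r$ empties $V^-$. If $h(\nu)<0$, the same extension upward empties $V^+$. So a jump is possible. Afterwards one of the two sets stays empty, so by the first part of the proof no second jump occurs. $\square$

The process therefore terminates with $S=V$, and then $|J|\ge W$.

### 4.2 The flow

For $v\in S$, put
$$i_S(v)=\sum_{u\in S,\ u\sim v}\big(h(v)-h(u)\big),\qquad\Phi=\tfrac12\sum_{v\in S}|i_S(v)|.$$
The numbers $i_S(v)$ sum to zero, so $|i_S(v)|\le\Phi$. Adding one edge $uv$ to $G[S]$ increases $\Phi$ by at most $|h(u)-h(v)|$. The three pairwise differences of $h$ on $T$ have absolute values summing to $2\sigma$, so initially $\Phi\le2\sigma$.

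Suppose a step adds a vertex $y$ that has $d$ neighbors in $S$. Primes denote values after the step. A free step satisfies
$$|J'|=|J|,\qquad\Phi'\le\Phi+d\,|J'|.\tag{7}$$
A forced step has $d\ge1$ and satisfies
$$|J'|\le|J|+\Phi,\qquad\Phi'\le\Phi+(d-1)|J'|.\tag{8}$$

To prove (8), assume by symmetry that $y\in V^+$. Since $j$ is the barycenter of its neighbors,
$$i_S(j)=\sum_{u\notin S,\ u\sim j}\big(h(u)-h(j)\big),$$
and every term is positive. Hence $0<h(y)-h(j)\le i_S(j)\le\Phi$, which gives the first inequality.

Now add the edge $jy$ before the other new edges. This decreases $i_S(j)$ by $h(y)-h(j)$, leaving it nonnegative, and gives $y$ the value $h(y)-h(j)$. So $\Phi$ does not change. Each of the other $d-1$ edges adds at most $|J'|$. This proves (8).

### 4.3 Counting edges

Suppose there are $m$ forced steps and $\ell$ free steps, so that $m+\ell=n-3$. Split the process into phases $0,\dots,m$, where phase $k\ge1$ begins with the $k$-th forced step. Let $e_k$ be the number of edges added to $G[S]$ in phase $k$. Put $c_0=e_0+2$, and $c_k=e_k-1$ for $k\ge1$. All $c_k$ are nonnegative.

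Any missing edges of the triangle on $T$ can be drawn inside its face. By Euler's bound, $G[S]$ therefore has at most $3|S|-6-3=3(|S|-3)$ edges besides those within $T$. Hence $e_0+\dots+e_k\le3(k+\ell)$, or equivalently
$$\sum_{i=0}^k(c_i-2)\le3\ell\qquad(0\le k\le m).\tag{9}$$

Define $R_{-1}=R_0=1$ and $R_{k+1}=(2+c_k)R_k-R_{k-1}$. Measure $|J|$ and $\Phi$ in units of $\sigma$ before the jump, and in units of $(1+1/r)\sigma$ after it. In these units the jump increases neither quantity. We claim that

* $|J|\le R_k$ throughout phase $k$, and
* $\Phi\le R_{k+1}-R_k$ at the end of phase $k$.

For $k=0$ this follows from (7), since $R_1-R_0=c_0$. For $k\ge1$, induction and (7)–(8) give
$$|J|\le R_{k-1}+(R_k-R_{k-1})=R_k,\qquad\Phi\le(R_k-R_{k-1})+c_kR_k=R_{k+1}-R_k.$$
So (6) follows from the next lemma.

**Lemma 9.** If the numbers $c_k\ge0$ satisfy (9), then $R_m\le\tau_{m+\ell}$.

*Proof.* The case $m=0$ is trivial, so let $m\ge1$. Let $M$ be the $m\times m$ tridiagonal matrix with diagonal $(1+c_0,\,2+c_1,\dots,2+c_{m-1})$ and with entries $-1$ next to the diagonal. Then $\det M=R_m$. The matrix $M$ is positive definite, because its quadratic form is
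$$\sum_{k=0}^{m-1}c_k\xi_k^2+\sum_{k=0}^{m-2}(\xi_k-\xi_{k+1})^2+\xi_{m-1}^2.$$

Let $M_*$ be the same matrix with all $c_k=2$, so that $\det M_*=\tau_m$. Put $g_k=(M_*^{-1})_{kk}$ for $0\le k<m$. The eigenvalues of $M_*^{-1}M$ are positive. Applying $t\le e^{t-1}$ to each of them gives
$$\frac{R_m}{\tau_m}\le\exp\operatorname{tr}\big(M_*^{-1}(M-M_*)\big)=\exp\sum_{k=0}^{m-1}g_k(c_k-2).\tag{10}$$

Let $u_k=U_k(2)$, so that $u_0,u_1,u_2,\ldots=1,4,15,\ldots$ and $\tau_k=u_k-u_{k-1}$. By Cramer's rule,
$$g_k=\tau_k\,u_{m-1-k}/\tau_m.$$
The ratios $\tau_{k+1}/\tau_k$ and $u_{k+1}/u_k$ are the iterates of $t\mapsto4-1/t$, starting from 3 and 4 respectively. The former increase to $2+\sqrt3$, and the latter decrease to $2+\sqrt3$. Therefore $g_0>g_1>\dots>g_{m-1}>0$, and
$$g_0=\frac{u_{m-1}}{u_m-u_{m-1}}<\frac1{1+\sqrt3}<0.4.$$

By (9) and summation by parts, the sum in (10) is at most $3\ell g_0\le1.2\,\ell$. Finally, $e^{1.2}<11/3\le\tau_{k+1}/\tau_k$ for all $k\ge1$. Hence $R_m\le(11/3)^\ell\tau_m\le\tau_{m+\ell}$. $\square$

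## 5. Sharpness

### 5.1 Outer triangles

We use the graph of Eades and Garvan [6], as does [5]. Let $P=abv_0$ be any triangle with longest side $ab$. Add a path $v_0v_1\cdots v_N$, where $N=n-3$, and join each of $v_1,\dots,v_N$ to both $a$ and $b$. This is a maximal plane graph.

Let $y_i$ be the height of $v_i$ above the line $ab$, so $y_0=W=rD$. Since $ab$ is the longest side, $y_i$ is also the distance from $v_i$ to the edge $ab$.

For the F-drawing, let each internal vertex give coefficient $\lambda$ to each of its neighbors on the path, and split the remaining weight equally between $a$ and $b$. For $\lambda\le1/4$, the smallest coefficient is $\lambda$. The equations are
$$y_i=\lambda(y_{i-1}+y_{i+1})\quad(1\le i\le N),\qquad y_{N+1}:=0.\tag{11}$$
Their solution is $y_i=y_0\rho_{N-i}/\rho_N$. Thus $y_N=rD/\rho_N$, which gives equality in Theorem 1(a).

In the T-drawing, $3y_N=y_{N-1}$, and $4y_i=y_{i-1}+y_{i+1}$ for $1\le i<N$. Hence $y_i=y_0\tau_{N-i}/\tau_N$, which gives equality in Theorem 2(a).

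### 5.2 The factor $r^2$ is necessary for quadrilaterals

Fix $0<s\le1/4$. For small $\epsilon>0$, consider the convex quadrilateral
$$a=(0,0),\qquad b=(1-s,-\epsilon),\qquad c=(1,0),\qquad d=(1,s).$$
Add a path $d=v_0,v_1,\dots,v_N,v_{N+1}=b$, and join each internal vertex to $a$ and $c$. This plane graph is 3-connected. Let each internal vertex give coefficient $\lambda$ to each of its two neighbors on the path, and $1/2-\lambda$ to each of $a$ and $c$.

All distances are continuous in $\epsilon$, so it suffices to prove strict inequalities at $\epsilon=0$. There $D=\sqrt{1+s^2}$, and the closest separated objects of $P$ are $b$ and the side $ad$. Therefore
$$r=\frac{s(1-s)}{1+s^2}\in\Big(\frac{2s}3,\,s\Big).$$

The heights satisfy (11), so $v_N$ has height $s/\rho_N$. Its first coordinate is at most $1/2+\lambda\le3/4\le1-s$. Hence the edge $v_Nc$ passes above $b$ at height at most $4s^2/\rho_N$. This number is less than $9r^2/\rho_N$, and $D>1$. So $\operatorname{res}(\Gamma)<9r^2/\rho_N$ for all small $\epsilon>0$.

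For $\lambda=1/4$ this is a T-drawing with $n=N+4$, and $\tau_{n-3}=\rho_{N+1}-\rho_N\le3\rho_N$. Hence $\operatorname{res}(\Gamma)<27r^2/\tau_{n-3}$. This completes the proofs of Theorems 1 and 2.

## 6. Floater–Gotsman morphs

### 6.1 Proof of Theorem 3(a)

Individual coefficients of a drawing with good resolution may be arbitrarily small. The forest sum $Z$, however, is bounded below.

**Lemma 10.** If $(\Lambda,P)$ has resolution at least $r_0$, then $Z\ge(r_0/4)^N$.

*Proof.* Let $\theta$ be a unit vector perpendicular to no edge. For an internal vertex $v$, let $p_v(\theta)$ be the sum of $\lambda_{vu}$ over the neighbors $u$ with $\langle\theta,u-v\rangle>0$. A choice function that uses only such arcs is a forest, so $Z\ge\prod_vp_v(\theta)$.

Since $\sum_u\lambda_{vu}(u-v)=0$, we have $2D\,p_v(\theta)\ge\sum_u\lambda_{vu}|\langle\theta,u-v\rangle|$. By concavity of the logarithm,
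$$\log\big(2D\,p_v(\theta)\big)\ge\sum_u\lambda_{vu}\log|\langle\theta,u-v\rangle|.$$
The mean of $\log|\cos|$ over the circle is $-\log2$, and every edge has length at least $r_0D$. So the mean of $\log p_v(\theta)$ over $\theta$ is at least $\log(r_0/4)$. Summing over $v$ proves the lemma. $\square$

By symmetry, assume $t\le1/2$. Subscripts $0$ and $t$ now refer to $\Gamma_0$ and $\Gamma_t$. Every coefficient at time $t$ is at least half its value at time 0. So (2) and Lemma 10 give, for every facial triple $T$,
$$A_t(T)\ge Z_tA_t(T)\ge2^{-N}Z_0A_0(T)\ge(r_0/8)^NA_0(T).\tag{12}$$

If all internal faces are triangles, then $A_0(T)\ge(r_0D)^2$, and (1) gives the stated bound.

In general, put $\gamma=\frac12r_0^2(r_0/8)^N$, and let $u,v$ be any two vertices of an internal face. By Lemma 4(b), this face has width at least $r_0D$ in $\Gamma_0$. So it has a vertex $w$ at distance at least $r_0D/2$ from the line $uv$ in $\Gamma_0$. By (12), $A_t(\{u,v,w\})\ge\gamma D^2$.

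Consequently, in $\Gamma_t$, both $|uv|$ and the width of the face are at least $\gamma D$. Lemma 4(a) and (c) now give $\delta(\Gamma_t)\ge\gamma^2D$, as required. $\square$

### 6.2 Proof of Theorem 3(b)

Put $g=1/k$ and $\varepsilon=10r_0$. Then $\varepsilon\le g/60$.

**The graph.** Take an edge $ab$ and vertices $p_0,\dots,p_k$, each adjacent to $a$ and $b$. For $1\le i\le k$, add a path $a\,x_i\,y_i\,z_i\,b$, and join each of $x_i,y_i,z_i$ to both $p_{i-1}$ and $p_i$. This is a maximal plane graph with $4k+3$ vertices and outer face $abp_0$.

**The drawings.** In $\Gamma_0$, put $a=(-1,0)$, $b=(1,0)$, $p_i=(0,2-ig)$, and
$$x_i=p_i+(-2\varepsilon,0),\qquad y_i=p_i+(-\varepsilon,3\varepsilon),\qquad z_i=\tfrac12(p_i+b)+(0,\varepsilon).$$

Fix $i$, write $p=p_i$ and $q=p_{i-1}$, and drop the other subscripts. Let $H=2-ig\in[1,2-g]$. In coordinates $(X,Y)$ centered at $p$,
$$a=(-1,-H),\qquad b=(1,-H),\qquad q=(0,g),$$
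$$x=(-2\varepsilon,0),\qquad y=(-\varepsilon,3\varepsilon),\qquad z=(\tfrac12,\ \varepsilon-\tfrac H2).$$
The eight faces of this layer have the following doubled signed areas.

| Face | Doubled area | Face | Doubled area |
|---|---|---|---|
| $pbz$ | $\varepsilon$ | $qax$ | $g-2\varepsilon(H+g)$ |
| $pzy$ | $\varepsilon(3-H)/2+\varepsilon^2$ | $qxy$ | $\varepsilon(g-6\varepsilon)$ |
| $pyx$ | $6\varepsilon^2$ | $qyz$ | $(g-3\varepsilon)/2+\varepsilon(H/2+g-\varepsilon)$ |
| $pxa$ | $2H\varepsilon$ | $qzb$ | $g/2-\varepsilon$ |

The remaining face $abp_k$ has doubled area 2. All faces are positively oriented and the boundary is a triangle, so $\Gamma_0$ is a planar drawing by the standard degree argument. Its diameter is $\sqrt5$.

Every face other than those of the forms $pyx$ and $qxy$ has doubled area at least $\varepsilon/2$. The sides of $pyx$ have length at most $\sqrt{10}\,\varepsilon$, and those of $qxy$ have length at most $2g$. So every face has width at least $\varepsilon/(2\sqrt5)$. By (1), $\operatorname{res}(\Gamma_0)\ge\varepsilon/10=r_0$.

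Obtain $\Gamma_1$ by reflecting $\Gamma_0$ in the vertical axis and exchanging the labels $a\leftrightarrow b$ and $x_i\leftrightarrow z_i$. This is a drawing of the same plane graph, with the same outer triangle and the same resolution.

**Forced coefficients.** Let $\Lambda_0$ be any coefficient matrix that produces $\Gamma_0$. Affine functions of the coordinates are harmonic for $\Lambda_0$. We use three of them.

* The function $Y-HX$ is nonnegative on the neighbors of $x$. It equals $g$ at $q$ and is at most $4\varepsilon$ at $x$. Hence $\lambda^0_{xq}\le4k\varepsilon$.
* The function $Y+HX+2H\varepsilon$ is nonnegative on the neighbors of $y$ and of $z$. It is at least $g$ at $q$, and at most $5\varepsilon$ at $y$ and at $z$. Hence $\lambda^0_{yq},\lambda^0_{zq}\le5k\varepsilon$.
* The only neighbor of $z$ with $X>0$ is $b$, and the only neighbor of $y$ with $X<0$ is $x$. Since $X(z)=X(b)/2$ and $X(y)=X(x)/2$, we get $\lambda^0_{zb},\lambda^0_{yx}\ge1/2$.

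The mirror statements hold for any $\Lambda_1$ that produces $\Gamma_1$. With $\eta=5k\varepsilon$, the coefficients at time $1/2$ therefore satisfy
$$\lambda_{xq},\lambda_{yq},\lambda_{zq}\le\eta,\qquad\lambda_{xa},\lambda_{zb},\lambda_{yx},\lambda_{yz}\ge\tfrac14.$$

**The collapse.** Let $h\ge0$ denote height above $ab$ in $\Gamma_{1/2}$, and put $\mu=\max\{h(x),h(y),h(z)\}$. The vertex $p$ lies inside the cycle $axyzb$, so $h(p)\le\mu$. The bounds on the coefficients give
$$h(x),\,h(z)\le\tfrac34\mu+\eta\,h(q),$$
$$h(y)\le\tfrac14\big(h(x)+h(z)\big)+\tfrac12\mu+\eta\,h(q)\le\tfrac78\mu+\tfrac32\eta\,h(q).$$
Hence $\mu\le12\eta\,h(q)$, and so $h(p_i)\le60k\varepsilon\,h(p_{i-1})$ for every $i$.

The distance from $p_k$ to the edge $ab$ is $h(p_k)\le2(60k\varepsilon)^k$. Since the diameter exceeds 2,
$$\operatorname{res}(\Gamma_{1/2})\le(600\,k\,r_0)^k\le(150\,n\,r_0)^{(n-3)/4}.\qquad\square$$
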